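# A Better-than-$(1+1/k)$ Approximation for $k$-Vertex-Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Vertex-Connected Spanning Subgraph problem ($k$VCSS) the input is an unweighted undirected graph, and the task is to find a $k$-vertex-connected spanning subgraph with as few edges as possible. Cheriyan and Thurimella [FOCS'96, SICOMP'00] gave a $(1+1/k)$-approximation. This factor was later improved for $k=2$, but it has remained the best known for every $k\ge 3$.

We give a randomized polynomial-time $(1+1/k-\varepsilon_k)$-approximation, with $\varepsilon_k>0$, for every fixed $k\geq 2$. In particular, 3VCSS can be approximated within a factor below $4/3$. The starting point is the reduction to "almost" 3-vertex-connected graphs that Bosch-Calvo, Grandoni and Jabal Ameli used for $k=2$, which we carry over to vertex cuts of any constant size.

## 1 Introduction

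A network that must stay connected when some of its nodes fail needs redundant links, and one would like to install few of them. A graph is *$k$-vertex-connected* ($k$VC) if it has more than $k$ nodes and cannot be disconnected by deleting fewer than $k$ of them. An instance of $k$VCSS is a $k$VC graph $G=(V,E)$ on $n$ nodes. A solution is a set $H\subseteq E$ such that $(V,H)$ is $k$VC, and $\mathsf{opt}$ denotes the minimum size of a solution. The problem is APX-hard already for $k=2$ [CL99].

The algorithm of Cheriyan and Thurimella [CT00] computes a smallest subgraph of minimum degree at least $k-1$ and adds an inclusion-minimal set of edges that makes it $k$VC. The output has at most $\mathsf{opt}+n/2$ edges. Since $\mathsf{opt}\ge kn/2$, this is a $(1+1/k)$-approximation. Nutov [N12] sharpened the ratio to $1-1/k+n/\mathsf{opt}$, which is still $1+1/k$ when the optimum is $k$-regular.

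For $k=2$, the factor $3/2$ was lowered to $10/7$ by Heeger and Vygen [HV17], to $4/3$ by Bosch-Calvo, Grandoni and Jabal Ameli [BGJ25], and to $21/16+\varepsilon$ by Jabal Ameli, Kobayashi and Noguchi [JKN26]. These algorithms rely on ear decompositions or on the block structure of graphs. To our knowledge, no factor below $1+1/k$ was known for any $k\ge3$. We obtain one for every such $k$.

**Theorem 1.1.** *For every fixed $k\ge 2$ there are a constant $\varepsilon_k>0$ and a randomized polynomial-time algorithm for $k$VCSS whose output is always feasible and, with probability at least $1-2^{-n}$, has at most $(1+\frac1k-\varepsilon_k)\,\mathsf{opt}$ edges.*

The constant $\varepsilon_k$ is very small, and the degree of the polynomial depends on $k$. We have not tried to optimize either.

### 1.1 Related Work

For the edge-connectivity version on simple graphs, Gabow and Gallagher [GG12] achieve a factor of $1+\frac1{2k}+O(\frac1{k^2})$. For strong connectivity of digraphs, Hajiaghayi and Yun [HY26] recently went below $3/2$ by a small constant. The weighted version of $k$VCSS admits a $6$-approximation [CV14] and a $(4+\varepsilon)$-approximation [N19] when $n$ is large in terms of $k$.

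Our plan comes from [BGJ25], which builds on the work of Garg, Grandoni and Jabal Ameli [GGJ23] on 2-edge-connectivity. There the graph is split along 2-vertex-cuts until every remaining cut isolates a single node. Parts of constant size are solved by brute force. In the other parts, a suitably normalized edge-cover is completed to a solution and the new edges are paid for with credits.

Several other ingredients also have earlier sources. Splitting along all cuts of constant size with two large sides is a standard step in parameterized algorithms [KT11]. The edges that lie in small minimal cuts (Section 3.2) play a role similar to that of small separators in [MOR13]. Lemma 2.4 is Mader's argument [M72a] with some extra bookkeeping, and Lemma 4.7 uses a sparse certificate in the sense of [NI92].

### 1.2 Preliminaries

All graphs are simple, and we identify an edge set with the subgraph that it forms. For $Y\subseteq V$, let $N(Y)$ be the set of nodes outside $Y$ that have a neighbor in $Y$ in $G$. Let $E(Y)$ be the set of edges with *at least one* endpoint in $Y$. A *$(k-1)$-edge-cover* is an edge set in which every node has degree at least $k-1$.

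A *cut* is a partition $(S,X,T)$ of $V$ whose *sides* $S$ and $T$ are nonempty. Its *order* is $|X|$. An edge *crosses* the cut if it joins $S$ to $T$. The cut is a *separation* of $H\subseteq E$ if no edge of $H$ crosses it. Thus $H$ is $k$VC iff it has no separation of order less than $k$. A *fractional solution* is a vector $x\in[0,1]^E$ such that, for every cut $(S,X,T)$, the crossing edges have total value at least $k-|X|$. The incidence vector of a solution is a fractional solution.

**Lemma 1.2** ([CT00]). *A minimum $(k-1)$-edge-cover has at most $\mathsf{opt}-\lfloor n/2\rfloor$ edges. Such a cover, and a solution with at most $\mathsf{opt}+n/2$ edges, can be computed in polynomial time.*

The next lemma is a standard consequence of a theorem of Frank and Tardos, see [KR96].

**Lemma 1.3.** *Given $J\subseteq E$, one can compute in polynomial time a set $A\subseteq E$ such that $J\cup A$ is $k$VC and $|A|\le 2k\cdot x(E\setminus J)$ for every fractional solution $x$.*

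*Proof.* Replace each edge by two opposite arcs, of cost $0$ if the edge is in $J$ and of cost $1$ otherwise. Fix a root $r$. By [FT89], one can compute in polynomial time a cheapest arc set with $k$ internally disjoint paths from $r$ to every other node. Moreover, its cost equals the optimum of the linear program with variables in $[0,1]$ that asks for value at least $k-|X|$ on the arcs from $S$ to $T$, for each cut with $r\in S$. This cost is therefore at most $2x(E\setminus J)$.

Do this for $k$ distinct roots, and let $A$ consist of the edges outside $J$ that are used. Every cut of order less than $k$ has a root in one of its sides, so it is crossed by $J\cup A$. ∎

Given a digraph and a set of target nodes, call a node set independent if it can be linked to the targets by node-disjoint paths, possibly of length zero. This defines a matroid. Its restrictions are called *gammoids*. They include the uniform matroids and are closed under direct sums.

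**Lemma 1.4** ([TLV82]). *Given a gammoid, represented by a digraph, and a partition of its elements into pairs, one can compute in polynomial time a largest family of pairs whose union is independent.*

## 2 Overview of Our Approach

Fix an optimum solution $H^*$, and let $\xi:=2\,\mathsf{opt}-kn\geq 0$ be its *excess*. A node is *heavy* if its degree in $H^*$ exceeds $k$. The degrees of the heavy nodes in $H^*$ sum to at most $(k+1)\xi$. Lemma 1.2 already beats $1+1/k$ when $\xi=\Omega(n)$, so the difficult instances are those in which $H^*$ is almost $k$-regular.

We first divide the graph into classes that no small separation can split into two large parts (Section 2.1). We then give one credit to each node, and describe a condition under which a node does not spend it (Section 2.2). Finally, we make enough nodes satisfy this condition, in one way if there are many classes and in another if there are few (Section 2.3).

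We use the constants
$$K:=40000k^4,\qquad q:=2k^2+3K,\qquad h:=4q^2,\qquad b:=8h,\qquad t:=2kb+1 .$$
Lemma 3.4 supplies a constant $L$ that depends only on $k,b,t$, and we set $\rho:=L+h$. Last, we choose $\delta>0$ sufficiently small in terms of all of these. From now on, $O(\cdot)$ hides factors that depend on $k$ but **not** on $\delta$.

Instances with $n<\delta^{-3}$ are solved by brute force, so we assume $n\ge\delta^{-3}$. An instance is *tight* if $\xi\le\delta^3n$. Our algorithms need not know whether this holds.

### 2.1 A Decomposition into Structured Classes

**Definition 2.1 (Structured set).** A set $Y\subseteq V$ is *structured* if every separation $(S,X,T)$ of $G$ of order at most $h$ satisfies $\min\{|S\cap Y|,|T\cap Y|\}<L$.

**Lemma 2.2.** *In polynomial time one can partition $V$ into a set $Z$ and structured sets $Y_1,\dots,Y_p$, called* classes, *such that:*

1. *every class has at least $L$ nodes, and no edge joins two distinct classes;*
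2. *$|Z|\le hp$ and $\sum_i|N(Y_i)|\le 2hp$.*

*Proof.* Start with $Z=\emptyset$ and the single class $V$. As long as a class $Y$ violates Definition 2.1 for some separation $(S,X,T)$, replace it by $Y\cap S$ and $Y\cap T$, and add $Y\cap X$ to $Z$. To find such a separation, enumerate $X$ and solve a subset-sum problem on the numbers $|C\cap Y|$, where $C$ ranges over the components of $G-X$.

Each step preserves the first property and adds at most $h$ nodes to $Z$. We have $N(Y\cap S)\subseteq X\cup(N(Y)\cap S)$, and likewise for $T$. Hence each step increases $\sum_i|N(Y_i)|$ by at most $2h$. There are $p-1$ steps. ∎

### 2.2 A Credit-Based Argument

A *witness* of an edge $e$ in $J\subseteq E$ is a cut of order less than $k$ such that $e$ is the only edge of $J$ crossing it.

**Definition 2.3 (Settled set).** Let $M\subseteq J\subseteq E$. A set $U\subseteq V$ is *settled* for $(M,J)$ if every edge of $J\setminus M$ that touches $U$ has exactly one endpoint in $U$, and has a witness in $J$ in which this endpoint lies in the strictly larger side.

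When we complete $M$ to a solution inside $J$, each node pays for at most one new edge, and settled nodes pay for none.

**Lemma 2.4.** *Let $J$ be $k$VC, let $M\subseteq J$ be a $(k-1)$-edge-cover, and let $U$ be settled for $(M,J)$. Given $M$ and $J$, one can compute in polynomial time a solution with at most $|M|+n-|U|$ edges.*

*Proof.* Compute an inclusion-minimal $F\subseteq J\setminus M$ such that $H:=M\cup F$ is $k$VC. By minimality, every $e\in F$ has a witness in $H$. Fix one, taking the witness of Definition 2.3 if $e$ touches $U$. Charge $e$ to its endpoint in the smaller side, breaking ties arbitrarily. No node of $U$ is charged, so it suffices to show that no node is charged twice.

Suppose that $v$ is charged by distinct edges $va_1$ and $va_2$, with witnesses $(S_i,X_i,T_i)$, where $v\in S_i$ and $|S_i|\le|T_i|$. Then $v$ has degree at least $k+1$ in $H$. Define
$$X_S:=(X_1\cap S_2)\cup(X_1\cap X_2)\cup(S_1\cap X_2),\qquad X_T:=(X_1\cap T_2)\cup(X_1\cap X_2)\cup(T_1\cap X_2).$$
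If $S_1\cap S_2=\{v\}$, then all neighbors of $v$ in $H$ other than $a_1,a_2$ lie in $X_S$. Otherwise, $X_S\cup\{v\}$ separates $(S_1\cap S_2)\setminus\{v\}$ from $T_1$ in $H$. Either way, $|X_S|\ge k-1$. Since $|X_S|+|X_T|=|X_1|+|X_2|$, we get $|X_T|\le k-1$.

Each witness is crossed by only one edge, so $a_1\notin T_2$ and $a_2\notin T_1$. Hence $X_T$ separates $T_1\cap T_2$ from $v$ in $H$, which forces $T_1\cap T_2=\emptyset$. Also, $|X_S|\ge|X_1|$ gives $|S_1\cap X_2|\ge|X_1\cap T_2|$. As $v\in S_1\cap S_2$, we obtain
$$|T_2|=|S_1\cap T_2|+|X_1\cap T_2|\le|S_1\cap T_2|+|S_1\cap X_2|<|S_1| .$$
By symmetry, $|T_1|<|S_2|$. Then $|S_1|\le|T_1|<|S_2|\le|T_2|<|S_1|$, a contradiction. ∎

### 2.3 Two Ways to Save Credits

If there are many classes, half of them have constant size and constantly many neighbors. In such a class we use brute force. We do not know how $H^*$ connects the neighbors of the class through it. We show that a single choice of edges is at least as good as every $k$-regular possibility, and still settles many nodes. This is done in Section 3.

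**Lemma 2.5.** *If $p\ge\delta n$, one can compute in polynomial time a solution $H$ such that, on tight instances, $|H|\le\mathsf{opt}+\frac n2-\frac{\delta n}4$.*

If there are few classes, we try to settle a sparse random set $W$ of nodes. We compute an edge-cover in which each node of $W$ has $k$ suitably chosen edges. Compared with Lemma 1.2, this costs at most about $(1-\frac1{400k})|W|$ extra edges in expectation. Since the classes are structured, almost all the nodes of $W$ then keep their credit. This is done in Section 4.

**Lemma 2.6.** *If $p<\delta n$, one can compute in randomized polynomial time a solution $H$ such that, on tight instances, $\mathbb E|H|\le\mathsf{opt}+\frac n2-\frac{\delta n}{1600k}$.*

*Proof of Theorem 1.1.* Let $c:=\delta/(1600k)$. Apply Lemma 2.2, and run the algorithm of Lemma 2.5 or Lemma 2.6, as appropriate, $\lceil n/c\rceil$ times. Return the smallest among these solutions and the solution of Lemma 1.2.

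If the instance is not tight, the ratio is at most $1+\frac n{2\,\mathsf{opt}}\le1+\frac1{k+\delta^3}$.

If it is tight, then in each run the quantity $\mathsf{opt}+n/2-|H|$ is at most $n/2$ and has expectation at least $cn$. So it is at least $cn/2$ with probability at least $c$. With probability at least $1-e^{-n}$ this happens in some run, and then the ratio is at most $1+\frac{1-c}k$. We take $\varepsilon_k:=\min\{\frac ck,\ \frac1k-\frac1{k+\delta^3}\}$. ∎

## 3 Saving Credits When There Are Many Classes

In this section we prove Lemma 2.5. Section 3.1 reduces it to a statement about a single class, which is proved in Section 3.2.

### 3.1 Replacing small classes

**Definition 3.1 (Local solution).** A *local solution* for $Y\subseteq V$ is a set $H\subseteq E(Y)$ in which every node of $Y$ has degree exactly $k$, every node of $N(Y)$ has degree at most $k$, and every nonempty $S\subseteq Y$ has at least $k$ neighbors outside $S$.

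Let $P\subseteq E(Y)$, and let $\pi$ be an ordered partition of $N(Y)$ into three possibly empty sets. Consider the partitions $(S,X,T)$ of $Y\cup N(Y)$, again with possibly empty parts, that extend $\pi$ and are not crossed by $P$. One such partition is obtained by putting all of $Y$ in $X$. Let $\tau_P(\pi)$ be the minimum of $\min\{k,|X|\}$ over these partitions.

**Definition 3.2 (Type and domination).** The function $\tau_P$ is the *type* of $P$. We say that $P$ *dominates* $P'$ if $\tau_P(\pi)\ge\tau_{P'}(\pi)$ for all $\pi$.

Every edge set dominates its subsets.

**Lemma 3.3.** *Let $H$ be $k$VC. Suppose that $P\subseteq E(Y)$ contains a local solution and dominates $H\cap E(Y)$. Then $(H\setminus E(Y))\cup P$ is $k$VC.*

*Proof.* Suppose that the new graph has a separation $(S,X,T)$ of order less than $k$. Since $P$ contains a local solution, neither $S$ nor $T$ is contained in $Y$. By domination, we can redistribute the nodes of $Y$ among the three parts, without increasing $|X|$, so that no edge of $H\cap E(Y)$ crosses. Both sides remain nonempty, and the edges outside $E(Y)$ are unaffected. This gives a separation of $H$ of order less than $k$, a contradiction. ∎

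**Lemma 3.4.** *There is a constant $L=L(k,b,t)$ with the following property. If $|Y|\ge L$, $|N(Y)|\le b$, and $Y$ has a local solution, then there are sets $Q'\subseteq Q\subseteq H\subseteq P\subseteq E(Y)$ such that:*

1. *$H$ is a local solution, and $P$ dominates every local solution;*
2. *$Q$ is a matching inside $Y$ that misses at most $b$ nodes of $Y$;*
3. *$|Q'|=t$, and every endpoint of an edge of $Q'$ has degree exactly $k$ in $P$.*

*Proof of Lemma 2.5.* Call a class $Y$ *small* if $|N(Y)|\le b$ and $|Y|\le4/\delta$. By Lemma 2.2, at most $p/4$ classes violate the first condition. At most $\delta n/4\le p/4$ classes violate the second. So at least $\delta n/2$ classes are small.

Let $\mathcal Y$ be the family of small classes that have a local solution. For each $Y\in\mathcal Y$, find by brute force sets $Q'_Y,Q_Y,H_Y,P_Y$ as in Lemma 3.4. The sets $E(Y)$ are pairwise disjoint. Let $J$ be obtained from $E$ by replacing $E(Y)$ with $P_Y$ for each $Y\in\mathcal Y$, and let $A$ be given by Lemma 1.3.

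Next take a minimum $(k-1)$-edge-cover $M_0$, and modify it as follows for each $Y\in\mathcal Y$:

- Remove $M_0\cap E(Y)$.
- For each $v\in N(Y)$, put back $k-1$ of the removed edges at $v$, or all of them if there are fewer.
- Add $H_Y\setminus(Q_Y\setminus Q'_Y)$.

The result $M$ is a $(k-1)$-edge-cover. For each $Y$ we remove at least $(k-1)|Y|/2$ edges, and we insert at most
$$(k-1)b+\frac{k(|Y|+b)}2-\frac{|Y|-b}2+t\ \le\ \frac{(k-1)|Y|}2+2kb+t .$$
Hence $|M|\le|M_0|+(2t-1)|\mathcal Y|$.

Let $U$ be the set of endpoints of the edges in the sets $Q'_Y$, so that $|U|=2t|\mathcal Y|$. Every edge of $J$ that touches $U$ is in $M$. Therefore $U$ is settled for $(M\cup A,\ J\cup M\cup A)$. Lemmas 2.4 and 1.2 give a solution of size at most
$$\mathsf{opt}+\lceil n/2\rceil-|\mathcal Y|+|A|. \tag{1}$$

Now assume that the instance is tight. Call a small class $Y$ *regular* if no edge of $H^*\cap E(Y)$ has a heavy endpoint. At most $(k+1)\xi$ small classes are not regular. If $Y$ is regular, then $H^*\cap E(Y)$ is a local solution, because $H^*$ is $k$VC and $n\ge|Y|+k$. Thus $|\mathcal Y|\ge\delta n/2-(k+1)\xi$.

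Replace $H^*\cap E(Y)$ by $P_Y$ for the regular classes $Y$, one at a time. By Lemma 3.3 the result is $k$VC. Each of its edges outside $J$ is an edge of $H^*$ that touches a small class that is not regular. There are at most $(k+1)\xi\cdot 4k/\delta+\xi=O(\delta^2n)$ such edges, so $|A|=O(\delta^2n)$ by Lemma 1.3. For $\delta$ small enough, (1) is at most $\mathsf{opt}+n/2-\delta n/4$. ∎

### 3.2 Dominating all local solutions

To prove Lemma 3.4, we take the union of one local solution of each type and then delete some of its edges. If few edges of the union lie in small minimal cuts, we avoid deleting those edges. Otherwise the union contains a long path-like part, and there a single local solution does as well as all the others.

Let $P_0$ be a graph, $B$ a set of its nodes, and $a$ a positive integer. An edge of $P_0$ is *essential* if, for some $u,u'\in B$, it belongs to an inclusion-minimal edge set that separates $u$ from $u'$ and has size at most $a$.

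**Definition 3.5 (Strip).** A *strip* of length $r$ is a sequence $R_1,\dots,R_r$ of pairwise disjoint nonempty node sets that avoid $B$, such that each $R_s$ induces a connected subgraph of $P_0$ and, for $1<s<r$, every edge of $P_0$ leaving $R_s$ ends in $R_{s-1}\cup R_{s+1}$.

**Lemma 3.6.** *For all $a,b,r$ there is $\lambda$ such that, if $|B|\le b$ and $P_0$ has more than $\lambda$ essential edges, then $P_0$ contains a strip of length $r$.*

*Proof.* Let $\mu$ be large in terms of $a,b,r$. By the sunflower lemma [ER60], every sufficiently large family of sets of size at most $a$ has $\mu$ members whose pairwise intersections are all equal. So, if $\lambda$ is large enough, there are $u,u'\in B$ and distinct minimal edge sets $F_1,\dots,F_\mu$ separating $u$ from $u'$, each of size at most $a$, any two of which intersect in the same set $F_0$. By minimality, some $u$–$u'$ path avoids $F_0$.

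The *level* of a node $v$ is the number of indices $i\ge1$ such that $F_i$ separates $v$ from $u$. Thus $u$ has level $0$ and $u'$ has level $\mu$. An edge outside $F_0$ lies in at most one $F_i$, so the levels of its endpoints differ by at most one. At most $a\mu$ edges join distinct levels.

Call a level $j<\mu$ *thin* if at most $2a$ edges outside $F_0$ join it to level $j+1$. At least $\mu/2$ levels are thin. At most $b+2a$ levels contain a node of $B$ or an endpoint of an edge of $F_0$. For $\mu$ large enough, some interval $I_0$ of levels avoids the latter levels and contains at least $2r^{2a}$ thin levels.

For an interval $I\subseteq I_0$, consider the subgraph induced by the nodes whose level is in $I$. A *through-component* of $I$ is a component of this subgraph that meets both the first and the last level of $I$. Let $c(I)$ be the number of through-components. It has three properties:

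- $c(I)\ge1$, because of the $u$–$u'$ path that avoids $F_0$.
- If $I$ has at least two thin levels, then $c(I)\le2a$. Indeed, each through-component has an edge from the first thin level to the next level.
- If $I'\subseteq I$, then each through-component of $I$ contains one of $I'$. In particular, $c(I')\ge c(I)$.

Starting with $I=I_0$, divide $I$ into $r$ consecutive intervals that share its thin levels as equally as possible. If one of them has a larger value of $c$ than $I$, let it be the new $I$ and repeat. After $j$ replacements, $c(I)\ge j+1$ and $I$ has at least $2r^{2a-j}$ thin levels. So there are at most $2a-1$ replacements. We end with an interval $I$ divided into $I_1,\dots,I_r$ such that $c(I_s)=c(I)$ for all $s$.

Fix a through-component $C$ of $I$. It contains exactly one through-component $C_s$ of each $I_s$. Consequently:

> $(*)$ Every path in $C$ that meets both the first and the last level of $I_s$ meets $C_s$.

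Since $C$ is connected, we can partition it into connected sets $R_1,\dots,R_r$ with $C_s\subseteq R_s$. An edge between $R_s$ and $R_{s'}$ with $s'\ge s+2$ would give a path in $C$ from $C_s$ to $C_{s'}$ that avoids $C_{s+1}$, contradicting $(*)$.

Finally, suppose that $1<s<r$ and that a node of $R_s$ has a neighbor outside $C$. This node lies in the first or the last level of $I$. A path from it to $C_s$ inside $R_s$ avoids both $C_1$ and $C_r$, again contradicting $(*)$. Hence $R_1,\dots,R_r$ is a strip. ∎

*Proof of Lemma 3.4.* Let $B:=N(Y)$. First we note that every local solution $H$ contains a matching inside $Y$ that misses at most $b$ nodes of $Y$. For any $X\subseteq Y$, each component of $H[Y]-X$ sends at least $k$ edges to $X\cup B$, where degrees are at most $k$. So there are at most $|X|+b$ components, and the Tutte–Berge formula [LP86] gives the matching.

There are at most $f:=(k+1)^{3^b}$ types. Choose local solutions $H_1,H_2,\dots$, one for each type that a local solution attains. Let $P_0$ be their union, viewed as a graph on $Y\cup B$. Its maximum degree is at most $\Delta:=kf$. It suffices for $P$ to dominate every $H_j$. Set
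$$a:=(k+2t)\Delta,\qquad r:=4k+2t+b+4,$$
take $\lambda$ from Lemma 3.6, and let $L:=b+2t+4\lambda$.

**(1) $P_0$ has at most $\lambda$ essential edges.**

Let $H:=H_1$, and let $Q\subseteq H$ be a matching as above. It has at least $t+2\lambda$ edges, so we can choose a set $Q'$ of $t$ of them that share no endpoint with an essential edge. Let $P$ be obtained from $P_0$ by deleting all the edges outside $H$ at the endpoints of $Q'$. At most $2t\Delta$ edges are deleted, and none of them is essential. We show that $P$ dominates $P_0$.

Let $(S,X,T)$ be a partition of $Y\cup B$ with $|X|<k$ that is not crossed by $P$. Suppose that $P_0-X$ contains a path from some $u\in B\cap S$ to some $u'\in B\cap T$. The deleted edges and the edges at $X$ together separate $u$ from $u'$ in $P_0$, and there are at most $a$ of them. A minimal separating subset contains an edge of the path. That edge does not touch $X$, so it is both deleted and essential, a contradiction.

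Hence there is no such path. Let $S'$ be the union of the components of $P_0-X$ that meet $B\cap S$, and let $T'$ be the union of the other components. Then $(S',X,T')$ agrees with $(S,X,T)$ on $B$ and is not crossed by $P_0$.

**(2) $P_0$ has more than $\lambda$ essential edges.**

Let $R_1,\dots,R_r\subseteq Y$ be a strip. Write $R(s,s')$ for the union of the sets with index strictly between $s$ and $s'$. Let $\alpha:=k+1$ and $\beta:=r-k$, and call $R(2k+1,r-2k)$ the *middle*. In order, the strip consists of a block of $k$ sets, $R_\alpha$, a second block of $k$ sets, the middle, a third block of $k$ sets, $R_\beta$, and a fourth block of $k$ sets.

For each $j\geq 1$, let $P_j\supseteq H_j$ be obtained from $P_0$ by deleting all the edges outside $H_j$ that touch the middle. Let $\kappa_j$ be the minimum size of a subset of $R(\alpha,\beta)$ that separates $R_\alpha$ from $R_\beta$ in the subgraph of $P_j$ induced by $R_\alpha\cup R(\alpha,\beta)\cup R_\beta$. Choose $i$ with $\kappa_i$ maximum. Set $H:=H_i$ and $P:=P_i$, and let $Q\subseteq H$ be a matching as above.

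The middle consists of $2t+b+2$ sets. After discarding the first and the last of them, at least $2t$ nodes matched by $Q$ remain, and their partners lie in the middle. So $Q$ has $t$ edges inside the middle, which we take as $Q'$. Their endpoints have degree $k$ in $P$.

It remains to show that $P_i$ dominates each $P_j$. Let $(S,X,T)$ be a partition of $Y\cup B$ with $|X|<k$ that is not crossed by $P_i$. In each of the four blocks choose a set that avoids $X$, and let $s_1<s_2<s_3<s_4$ be their indices. These four sets are connected in $P_i$, so each of them lies within one side. We change the partition only on $R(s_2,s_3)$ or on $R(s_1,s_4)$. Both contain the middle, so any edge of $P_j$ that does not touch the changed set belongs to $P_i$ and still does not cross.

**(2.1) $R_{s_2}$ and $R_{s_3}$ lie in the same side, or $R_{s_1}$ and $R_{s_4}$ do.** Move all of $R(s_2,s_3)$, respectively $R(s_1,s_4)$, to that side. This does not increase $|X|$, and no edge of $P_j$ crosses the new partition.

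**(2.2) Otherwise.** Say that $R_{s_1}\subseteq S$ and $R_{s_4}\subseteq T$. A path from $R_\alpha$ to $R_\beta$ through $R(\alpha,\beta)$ contains a path from $R_{s_2}$ to $R_{s_3}$ through $R(s_2,s_3)$. In $P_i$ such a path must meet $X$. Hence $|X\cap R(s_2,s_3)|\ge\kappa_i\ge\kappa_j$.

Let $X_j$ be a separator attaining $\kappa_j$, and redistribute $R(s_1,s_4)$ as follows. Put $X_j$ in $X$. Put in $S$ the sets $R_s$ with $s_1<s\le\alpha$, together with the nodes reachable from $R_\alpha$ in $P_j$ inside $R(\alpha,\beta)\setminus X_j$. Put the remaining nodes in $T$. This does not increase $|X|$, and no edge of $P_j$ crosses the new partition. ∎

## 4 Saving Credits When There Are Few Classes

In this section we prove Lemma 2.6. Since $p<\delta n$, we have $|Z|\le h\delta n$.

Fix a set $V_0$ of $k+1$ nodes. For each node $w$, fix a set $V_w\subseteq V_0\setminus\{w\}$ of size $k$. A set of edges at $w$ is *linked* if their other endpoints can be joined to $V_w$ by node-disjoint paths in $G-w$. The linked sets at $w$ form a gammoid. By Menger's theorem, $H^*$ contains $k$ paths from $w$ to $V_w$ that share only $w$. So this gammoid has rank $k$, and the edges of $H^*$ at $w$ contain a basis.

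**Definition 4.1 (Canonical cover).** A $(k-1)$-edge-cover is *canonical* for $W\subseteq V$ if it contains a linked set of $k$ edges at every node of $W$.

The algorithm is as follows.

1. Let $m:=2\lfloor\delta n/2\rfloor$, and choose a set $W$ of $m$ nodes uniformly at random.
2. Compute a canonical cover $M$ for $W$ using Lemma 4.2.
3. For each $w\in W$ separately, start from $G$ and delete edges at $w$ that are not in $M$, one at a time, as long as this is possible while keeping the graph $k$VC. Call the result $G_w$.
4. Let $J:=\bigcap_{w\in W}G_w$, and compute $A$ using Lemma 1.3.
5. Return the solution given by Lemma 2.4 for $(M\cup A,\ J\cup A)$.

Since $M\subseteq J$, the output is always feasible. For the analysis we assume that the instance is tight. Note that $\delta n/2\le m\le\delta n$, and hence $\xi=O(\delta^2m)$.

### 4.1 Computing a cheap canonical cover

For $W'\subseteq V$, let $g(W')$ be $|W'|$ minus the number of nodes missed by a maximum matching of $H^*-W'$. Let $e_W$ be the number of edges of $H^*$ inside $W$. Then $\mathbb E[e_W]\le(m/n)^2\,\mathsf{opt}=O(\delta m)$.

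**Lemma 4.2.** *In polynomial time one can compute a canonical cover $M$ for $W$ that has at most $2ke_W$ edges inside $W$ and satisfies*
$$|M|\le\mathsf{opt}-\frac n2+m-\frac{g(W)}2+e_W+k\xi .$$

*Proof.* Equip the edges at each node $v$ with a matroid: the gammoid above if $v\in W$, and the uniform matroid of rank $k-1$ otherwise. In the direct sum of these matroids, each edge corresponds to a pair of elements. By Lemma 1.4, we can compute a largest edge set $M_1$ that is independent at every node and has no edge inside $W$.

At each node, extend the edges of $M_1$ to a basis, avoiding edges inside $W$ if possible. Let $M$ be the union of these bases. It is a canonical cover. If $w\in W$ has no $H^*$-neighbor in $W$, then we can extend at $w$ using edges of $H^*$, so $w$ adds no edge inside $W$. Each of the other nodes of $W$ adds at most $k$ edges, and there are at most $2e_W$ of them. This proves the first claim.

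The ranks sum to $(k-1)n+m$, so
$$|M|\le|M_1|+\big((k-1)n+m-2|M_1|\big).$$
To bound $|M_1|$ from below, let $Q$ be a maximum matching of $H^*-W$. Delete from $H^*$ the edges of $Q$ and one edge at each node of $V\setminus W$ missed by $Q$. These are at most $(n-g(W))/2$ edges. Then delete the edges inside $W$ and the edges at heavy nodes. What remains is independent at every node. Thus
$$|M_1|\ge\mathsf{opt}-\frac{n-g(W)}2-e_W-(k+1)\xi .$$
The second claim follows from $kn=2\,\mathsf{opt}-\xi$. ∎

We next show that $g(W)$ is a constant fraction of $m$ in expectation. It is important that this fraction depends neither on $K$ nor on $\delta$. The following grouping is used here and again in Section 4.3.

**Fact 4.3.** *For every $s\ge2$, the set $V$ can be partitioned into* groups *of size $s$ and at most one smaller group, with the following property. Each group lies in a connected subgraph of $H^*$, called its* support, *and each edge lies in at most two supports.*

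*Proof.* Take a closed walk that traverses each edge of a spanning tree of $H^*$ twice. List the nodes in order of first visit, and cut the list into consecutive groups. The support of a group is the part of the walk between the first visits of its first and last node. ∎

**Lemma 4.4.** $\mathbb E[g(W)]\ge\frac m{200k}-\frac\xi k$.

*Proof.* Reveal the nodes of $W$ one at a time, and let $W_i$ consist of the first $i\ge1$ of them. Let $y_i:=k\,g(W_i)+\xi$.

Let $D$ be the set of nodes missed by some maximum matching of $H^*-W_i$. Let $D'$ be the set of their neighbors in $H^*-W_i$ outside $D$, and let $C:=V\setminus(W_i\cup D\cup D')$. Let $d$ be the number of components of $H^*[D]$. By the Gallai–Edmonds theorem [LP86], a maximum matching of $H^*-W_i$ misses exactly $d-|D'|$ nodes. In particular, $|D'|\le|D|$ and $g(W_i)=|W_i\cup D'|-d$.

Each component of $H^*[D]$ sends at least $k$ edges of $H^*$ to $W_i\cup D'$. All the edges of $H^*$ that leave $C$ also end in $W_i\cup D'$. The degrees in this set sum to at most $k|W_i\cup D'|+\xi$. Hence
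$$\text{at most } y_i \text{ edges of } H^* \text{ leave } C, \tag{2}$$
and in particular $y_i\ge0$. If the next node of $W$ falls in $D$, the number of missed nodes drops by one, and $y_{i+1}=y_i+2k$. Otherwise that number grows by one, and $y_{i+1}=y_i$.

Apply Fact 4.3 with $s:=\lceil8n/m\rceil\le9n/m$. A group of size $s$ misses $W_{m/2}$ with probability at most $(1-s/n)^{m/2}\le e^{-4}$. Let $\mathcal E$ be the event that such groups contain at most $n/8$ nodes in total. By Markov's inequality, $\Pr[\mathcal E]\ge1-8e^{-4}>0.85$.

Suppose that $\mathcal E$ holds, $m/2\le i<m$, and $y_i\le m/150$. If a group meets both $C$ and $W_i$, then its support has an edge that leaves $C$. By (2),
$$|C|\le2y_is+\frac n8+s\le\frac n4+s .$$
Since $m+s\le n/4$, we get $|D|\ge(n-|C|-m)/2\ge n/4$. So the next node falls in $D$ with probability at least $1/4$.

Let $\theta:=\Pr[y_m\le m/150\mid\mathcal E]$. The sequence $y_i$ is nondecreasing, so summing over the last $m/2$ steps gives
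$$\mathbb E[y_m\mid\mathcal E]\ge\frac m2\cdot\frac\theta4\cdot2k\ge\frac{\theta m}4 .$$
We also have $\mathbb E[y_m\mid\mathcal E]\ge(1-\theta)m/150$. Together these give $\mathbb E[y_m\mid\mathcal E]\ge m/154$. Hence $\mathbb E[y_m]\ge0.85\,m/154\ge m/200$. ∎

### 4.2 Settling almost all sampled nodes

A *trap* is a nonempty set $C$ of at most $K\rho$ nodes such that $G[C]$ is connected, $|N(C)\setminus W|<k$, and $C\cup N(C)$ contains at least two nodes of $W$. A node $w\in W$ is *bad* if at least one of the following holds, and *good* otherwise.

- **(B1)** In $H^*$, the node $w$ is within distance $\rho$ of a heavy node or of $Z\cup V_0$.
- **(B2)** An edge of $H^*\cup M$ joins $w$ to another node of $W$.
- **(B3)** $w\in C\cup N(C)$ for some trap $C$.

**Lemma 4.5.** *The expected number of bad nodes is $O(\delta m)$.*

*Proof.* The heavy nodes and the nodes of $Z\cup V_0$ have total degree $O(\delta n)$ in $H^*$, and all other nodes have degree $k$. So $O(\delta n)$ nodes lie within distance $\rho$ of them. Each of these belongs to $W$ with probability $m/n$, which accounts for (B1).

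By Lemma 4.2, at most $(4k+2)e_W$ nodes satisfy (B2).

For (B3) we use a bound of Fomin and Villanger [FV12]: a given node lies in at most $\binom{c+d-1}{d}\le2^{c+d}$ connected sets $C$ with $|C|=c$ and $|N(C)|=d$. If such a set is a trap, then at least $j:=\max\{2,d-k+1\}$ of the $c+d$ nodes of $C\cup N(C)$ belong to $W$. This has probability at most $2^{c+d}(m/n)^j$, and the trap makes at most $c+d\le2^{c+d}$ nodes bad. For $\delta\le1/16$ we have $(m/n)^j\le\frac mn\cdot\delta\cdot16^{k+1-d}$. The expected number of nodes that satisfy (B3) is therefore at most
$$n\sum_{c=1}^{K\rho}\ \sum_{d\ge0}8^{c+d}\cdot\frac mn\cdot\delta\cdot16^{k+1-d}=O(\delta m).\qquad∎$$

The *ball* of a good node $w$ is the set of nodes within distance $\rho$ of $w$ in $H^*$. It avoids $Z$, so it lies in a single class $Y(w)$. By growing a connected subset one node at a time, we see the following.

> $(**)$ If $H^*[C]$ is connected and $C$ contains $w$ or an $H^*$-neighbor of $w$, then at least $\min\{|C|,\rho\}$ nodes of $C$ lie in the ball of $w$.

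**Lemma 4.6.** *Let $w$ be good, and let $wz\in G_w\setminus M$. Then $z\notin W$, and $wz$ has a witness in $G_w$ in which $w$ lies in the strictly larger side.*

*Proof.* Since $wz$ could not be deleted in Step 3, it has a witness $(S,X,T)$ in $G_w$, say with $z\in S$ and $w\in T$. As $M$ is canonical, $G_w\setminus\{wz\}$ contains $k$ paths from $w$ to $V_w$ that share only $w$. One of them avoids $X$, so $T\setminus\{w\}$ contains a node $v_0\in V_0$. All the edges of $G$ that do not touch $w$ belong to $G_w$. Hence $(S,\ X\cup\{w\},\ T\setminus\{w\})$ is a separation of $G$ of order at most $k$.

The graph $H^*-X$ is connected, so every component of $H^*-X-w$ contains an $H^*$-neighbor of $w$. By (B1), the component of $v_0$ is not contained in the ball of $w$. By $(**)$, it has at least $\rho$ nodes in that ball, and thus in $Y(w)$. Since $Y(w)$ is structured, $|S\cap Y(w)|<L$.

Applying $(**)$ to the components of $H^*[S]$ now shows that each of them lies inside $Y(w)$. Therefore $|S|<L\le\rho\le|T|$.

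Finally, let $C$ be the component of $G[S]$ that contains $z$. Then $w\in N(C)\subseteq X\cup\{w\}$. If $z$ were in $W$, then $C$ would be a trap, and $w$ would be bad. ∎

### 4.3 Restoring the connectivity

Each $G_w$ is $k$VC, but their intersection $J$ need not be. To bound $|A|$ we construct a cheap fractional solution. Outside $J$, it is supported on a sparse graph $H^+$ whose small cuts are close to small separations of $G$.

**Lemma 4.7.** *There is a set $H^+$, independent of $W$, with $H^*\subseteq H^+\subseteq E$ and $|H^+|\le2kn$, that has the following property. If a cut $(S,X,T)$ of order less than $k$ is crossed by fewer than $K$ edges of $H^+$, then $\min\{|S\cap Y|,|T\cap Y|\}<\rho$ for every class $Y$.*

*Proof.* Apply Fact 4.3 with $s:=4q$. Break into singletons the smaller group and every group whose support contains a heavy node. This affects at most $2(k+1)\xi+1$ groups. Call the resulting sets *clusters*. Their number is $n'\le n/s+O(\xi+1)\le2n/s$. Let $\Gamma$ be the simple graph obtained from $G$ by identifying each cluster to a single node.

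A graph of average degree at least $4q$ has a $(q+1)$-connected subgraph [M72b]. The endpoints of an edge of this subgraph are joined by $q$ other internally disjoint paths. Delete such edges from $\Gamma$, one at a time, until fewer than $2qn'\le n$ edges remain, and call the result $\Gamma'$. After removing any set of fewer than $q$ clusters, $\Gamma$ and $\Gamma'$ have the same components. Let $H^+$ consist of $H^*$ and of one edge of $G$ for each edge of $\Gamma'$. Then $|H^+|\le\mathsf{opt}+n\le2kn$.

Consider a cut as in the statement. Mark every cluster that is contained neither in $S$ nor in $T$. Such a cluster is a singleton in $X$, or it is an unbroken group whose support contains a node of $X$ or a crossing edge. A node of $X$ accounts for at most $2k+1$ marked clusters, because the supports of unbroken groups contain no heavy node. A crossing edge accounts for at most two. For each crossing edge of $H^+$, also mark the cluster of one of its endpoints. In total, fewer than $2k^2+3K=q$ clusters are marked.

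In $\Gamma'$, no edge joins an unmarked cluster in $S$ to an unmarked cluster in $T$. So the same holds in $\Gamma$. Let $X'\supseteq X$ be the union of the marked clusters. Then $|X'|\le qs=h$, and no edge of $G$ joins $S\setminus X'$ to $T\setminus X'$. If a class had at least $\rho=L+h$ nodes in each of $S$ and $T$, then $(S\setminus X',X',T\setminus X')$ would contradict Definition 2.1. ∎

Let $J^*$ consist of $J$ and of all the edges of $H^*$ at bad nodes. Define $x_e:=1$ for $e\in J^*$, $x_e:=k/K$ for $e\in H^+\setminus J^*$, and $x_e:=0$ for all other edges.

**Lemma 4.8.** *The vector $x$ is a fractional solution.*

*Proof.* We use two properties of $J$. It contains every edge that does not touch $W$. It also contains every edge of $G_w$ whose only endpoint in $W$ is $w$.

Suppose that the constraint of a cut $(S,X,T)$ is violated. Then the cut is crossed by fewer than $k-|X|$ edges of $J^*$, and by fewer than $K$ edges of $H^+$. Since $|S||T|\ge n-|X|-1\ge k-|X|$, some nodes $u\in S$ and $u'\in T$ are not adjacent in $J^*$. For each crossing edge of $J^*$, move to $X$ an endpoint other than $u$ and $u'$. We may thus assume that $(S,X,T)$ is a separation of $J^*$ of order less than $k$, still crossed by fewer than $K$ edges of $H^+$. A crossing edge of $H^*$ is not in $J^*$, so it has a good endpoint.

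We first show that one side is small. By Lemma 4.7, for each class $Y$ we can fix a side, called *minor for $Y$*, that contains fewer than $\rho$ nodes of $Y$. Consider a crossing edge of $H^*$ with good endpoint $w$. Take the subgraph of $H^*$ induced by the side that is minor for $Y(w)$, and *select* the component of this subgraph that contains an endpoint of the edge. By $(**)$, this component has fewer than $\rho$ nodes and lies inside $Y(w)$.

Move all the selected components simultaneously to their opposite sides. We claim that afterwards no edge of $H^*$ joins the two sides.

- If both endpoints of an edge were in the same side, then both were moved or neither was.
- If the edge was crossing, then both its endpoints lie in one class $Y$. The endpoint in the side that is minor for $Y$ was moved. The other endpoint was not, because all the moved nodes of $Y$ come from that side.

This proves the claim. As $H^*$ is $k$VC, one side must have become empty. So one of the original sides, say $S$, is a union of selected components. Fewer than $K$ components were selected, and hence $|S|\le K\rho$.

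Return to the cut as it was before these moves. Take a crossing edge $wz\in H^*$ with $w$ good. By (B2), $z\notin W$. Let $C$ be any component of $G[S\setminus W]$ with $w\in N(C)$. No edge of $J$ crosses the cut, so $N(C)\subseteq X\cup W$. Since $C$ is not a trap, $w$ is its only neighbor in $W$. Therefore
$$N(C)\subseteq X\cup\{w\}. \tag{3}$$
The graph $G_w-X$ is connected. We use this to find a crossing edge of $J$, which is a contradiction.

**(1) $z\in S$ and $w\in T$.** Let $C$ be the component of $G[S\setminus W]$ that contains $z$. By (3), $G_w$ has an edge between $C$ and $w$. This edge belongs to $J$ and crosses the cut.

**(2) $w\in S$ and $z\in T$.** Let $S_0$ consist of $w$ and of all the components of $G[S\setminus W]$ that are adjacent to $w$ in $G$. Some edge of $G_w$ joins $S_0$ to a node $v\notin S_0\cup X$. By (3), this edge is $wv$. We have $v\notin W$, by (B2) if $wv\in M$ and by Lemma 4.6 otherwise. The definition of $S_0$ then gives $v\notin S$. So $wv$ belongs to $J$ and crosses the cut. ∎

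*Proof of Lemma 2.6.* Let $n_{\rm bad}$ be the number of bad nodes. Every edge outside $J$ touches $W$, so
$$x(E\setminus J)\le k\,n_{\rm bad}+\xi+\frac kK\sum_{w\in W}\deg_{H^+}(w).$$
Since $H^+$ does not depend on $W$, the last sum has expectation at most $4km$. Lemmas 1.3, 4.5 and 4.8 give
$$\mathbb E|A|\le\frac{8k^3}K\,m+O(\delta m)=\frac m{5000k}+O(\delta m).$$

Let $U$ be the set of good nodes that are not incident to $A$. Then $|U|\ge m-n_{\rm bad}-2|A|$. For each $w\in U$ we have $J\cup A\subseteq G_w$. So, by Lemma 4.6, $U$ is settled for $(M\cup A,\ J\cup A)$. By Lemmas 2.4 and 4.2, the output $H$ satisfies
$$|H|\le|M|+|A|+n-|U|\le\mathsf{opt}+\frac n2-\frac{g(W)}2+3|A|+n_{\rm bad}+e_W+k\xi .$$
Taking expectations and using Lemmas 4.4 and 4.5, we obtain
$$\mathbb E|H|\le\mathsf{opt}+\frac n2-\frac m{400k}+\frac{3m}{5000k}+O(\delta m)\le\mathsf{opt}+\frac n2-\frac m{800k}$$
for $\delta$ small enough. The claim follows from $m\ge\delta n/2$. ∎

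## References

- [BGJ25] M. Bosch-Calvo, F. Grandoni, A. Jabal Ameli. A 4/3 approximation for 2-vertex-connectivity. *TheoretiCS*, 2025, Article 13. arXiv:2305.02240.
- [CL99] A. Czumaj, A. Lingas. On approximability of the minimum-cost $k$-connected spanning subgraph problem. *SODA*, 1999.
- [CT00] J. Cheriyan, R. Thurimella. Approximating minimum-size $k$-connected spanning subgraphs via matching. *SIAM J. Comput.* 30, 2000.
- [CV14] J. Cheriyan, L. A. Végh. Approximating minimum-cost $k$-node connected subgraphs via independence-free graphs. *SIAM J. Comput.* 43, 2014.
- [ER60] P. Erdős, R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.
- [FT89] A. Frank, É. Tardos. An application of submodular flows. *Linear Algebra Appl.* 114/115, 1989.
- [FV12] F. V. Fomin, Y. Villanger. Treewidth computation and extremal combinatorics. *Combinatorica* 32, 2012.
- [GG12] H. N. Gabow, S. Gallagher. Iterated rounding algorithms for the smallest $k$-edge connected spanning subgraph. *SIAM J. Comput.* 41, 2012.
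- [GGJ23] M. Garg, F. Grandoni, A. Jabal Ameli. Improved approximation for two-edge-connectivity. *SODA*, 2023.
- [HV17] K. Heeger, J. Vygen. Two-connected spanning subgraphs with at most $\frac{10}{7}$OPT edges. *SIAM J. Discrete Math.* 31, 2017.
- [HY26] M. Hajiaghayi, C. Yun. Breaking long-standing barriers for minimum strongly connected spanning subgraphs. arXiv:2611.35563, 2026.
- [JKN26] A. Jabal Ameli, Y. Kobayashi, T. Noguchi. An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers. arXiv:2605.10058, 2026.
- [KR96] S. Khuller, B. Raghavachari. Improved approximation algorithms for uniform connectivity problems. *J. Algorithms* 21, 1996.
- [KT11] K. Kawarabayashi, M. Thorup. The minimum $k$-way cut of bounded size is fixed-parameter tractable. *FOCS*, 2011.
- [LP86] L. Lovász, M. D. Plummer. *Matching Theory*. North-Holland, 1986.
- [M72a] W. Mader. Ecken vom Grad $n$ in minimalen $n$-fach zusammenhängenden Graphen. *Arch. Math.* 23, 1972.
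- [M72b] W. Mader. Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte. *Abh. Math. Sem. Univ. Hamburg* 37, 1972.
- [MOR13] D. Marx, B. O'Sullivan, I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Trans. Algorithms* 9, 2013.
- [N12] Z. Nutov. Small $\ell$-edge-covers in $k$-connected graphs. arXiv:1203.6274, 2012.
- [N19] Z. Nutov. A $(4+\epsilon)$-approximation for $k$-connected subgraphs. arXiv:1901.07246, 2019.
- [NI92] H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7, 1992.
- [TLV82] P. Tong, E. L. Lawler, V. V. Vazirani. Solving the weighted parity problem for gammoids by reduction to graphic matching. Technical Report UCB/CSD-82-103, UC Berkeley, 1982.
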